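# Almost all wild spin blocks of symmetric and alternating groups are strictly wild

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a wild spin block of a double cover of a symmetric or alternating group, in odd characteristic $p$, is strictly wild whenever $p\geq 11$ or its weight is at least $29$. Thus, over all odd primes together, only finitely many Morita equivalence classes of wild spin blocks fail to be strictly wild. Exceptions do occur: for $p=3$ we exhibit wild spin blocks with finitely many bricks. As a corollary, we classify the brick-finite spin blocks for $p\geq 11$.

## 1. Introduction

Fix an algebraically closed field $\mathbb F$ of odd characteristic $p=2\ell+1$. Let $\tilde{\mathfrak S}_n$ be a Schur double cover of the symmetric group, and let $\tilde{\mathfrak A}_n$ be the corresponding cover of the alternating group. A block of either group is a *spin block* if the central involution acts on it as $-1$. Each spin block has a weight $w$, and its defect groups are isomorphic to Sylow $p$-subgroups of $\mathfrak S_{pw}$ [Cab88]. It therefore has finite representation type if $w\leq 1$, and is wild if $w\geq 2$ [BD82].

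An algebra $A$ is *strictly wild* if there is a fully faithful exact $\mathbb F$-linear functor $\mathbb F\langle X,Y\rangle\text{-mod}\to A\text{-mod}$, where all modules are finite-dimensional. Every finite-dimensional algebra is then the endomorphism algebra of some $A$-module. A strictly wild algebra also has infinitely many *bricks*, that is, modules with endomorphism algebra $\mathbb F$. Having finitely many bricks is equivalent to $\tau$-tilting finiteness [DIJ19], and wild blocks of finite groups can have this property [EJR18].

For blocks of symmetric groups in odd characteristic, and more generally of type $A$ Hecke algebras of quantum characteristic at least $3$, Ariki, Lyle and Speyer proved that every wild block has infinitely many bricks [ALS23]. Speyer then proved strict wildness, leaving one Scopes class undecided [Spe24]. Hecke algebras of type $B$ are treated in [ALSW25]. We consider the corresponding problem for spin blocks, which to our knowledge has not been addressed. Our main result is as follows.

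**Theorem 1.1.** *Let $B$ be a spin block of $\mathbb F\tilde{\mathfrak S}_n$ or $\mathbb F\tilde{\mathfrak A}_n$ of weight $w\geq 2$. If $p\geq 11$, or if $w\geq 29$, then $B$ is strictly wild.*

Some restriction on $(p,w)$ is necessary. In fact, the spin analogue of the theorem of Ariki, Lyle and Speyer is false.

**Theorem 1.2.** *For $p=3$ there are spin blocks of weight $2$, both of symmetric and of alternating groups, that are wild and have finitely many bricks.*

Like [ALS23, Spe24], we prove Theorem 1.1 by finding suitable subquivers of the Gabriel quiver. Those papers obtain arrows from graded decomposition numbers, which are not known for spin blocks in general. We work instead with the composition factors of a few ordinary irreducible representations. We do not classify the blocks with $p\in\{3,5,7\}$ and $2\leq w\leq 28$, and we do not expect the bound $29$ to be sharp.

**Corollary 1.3.**

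1. *For $p\geq 11$, a spin block is brick-finite if and only if it has weight at most $1$. Moreover, every block of $\mathbb F\tilde{\mathfrak S}_n$ either has finite representation type or is strictly wild.*
2. *Fix one field $\mathbb F$ for each odd prime $p$. As $p$ and $n$ vary, the wild spin blocks that are not strictly wild form a finite, nonempty set of Morita equivalence classes.*

Section 2 collects known results. Section 3 reduces Theorem 1.1 to a question about graphs, and gives tools for comparing these graphs and finding cycles in them. Section 4 translates the tools to an abacus. The cases $p\geq 11$ and $w\geq 29$ are proved in Sections 5 and 6. Section 7 proves Theorem 1.2 and Corollary 1.3.

## 2. Background

Our general reference is [Kle05]; see also the summary in [FM22, Section 2]. Let $\mathcal O$ be a complete discrete valuation ring with residue field $\mathbb F$ and with sufficiently large fraction field $K$ of characteristic $0$. A bar denotes reduction from $\mathcal O$ to $\mathbb F$. Irreducible supermodules are taken up to isomorphism and parity shift.

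Let $\mathcal T_n$ be the superalgebra with odd generators $t_1,\dots,t_{n-1}$ and relations
$$t_r^2=1,\qquad (t_rt_{r+1})^3=1,\qquad t_rt_s=-t_st_r\quad(|r-s|>1).$$
The sum of the spin blocks of $\mathbb F\tilde{\mathfrak S}_n$ is isomorphic to $\mathbb F\mathcal T_n$, and the even part of this algebra is the sum of the spin blocks of $\mathbb F\tilde{\mathfrak A}_n$.

The irreducible $K\mathcal T_n$-supermodules $S^\lambda$ are indexed by the strict partitions of $n$. We write $\operatorname{supp}\lambda$ for the set of composition factors of a reduction of $S^\lambda$ to $\mathbb F$. The irreducible $\mathbb F\mathcal T_n$-supermodules $D^\mu$ are indexed by the restricted $p$-strict partitions. They are self-dual with respect to the anti-automorphism fixing each $t_r$.

Removing a *$p$-bar* from a strict partition means subtracting $p$ from a part, or deleting two parts with sum $p$, so as to leave a strict partition. Removing as many as possible gives the *core*, and the number removed is the *weight*.

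The superblocks $B(\rho,w)$ of $\mathbb F\mathcal T_n$ are indexed by core and weight. For $w>0$, the algebra $B(\rho,w)$ and its even part $B(\rho,w)_0$ are spin blocks of $\tilde{\mathfrak S}_n$ and $\tilde{\mathfrak A}_n$ respectively, and all spin blocks of positive weight arise in this way. The number of irreducible supermodules of $B(\rho,w)$ is the number of $\ell$-tuples of partitions of total size $w$ [Ols92, Kle05].

The nodes of $\lambda$ are the pairs $(r,c)$ with $1\leq c\leq\lambda_r$. Residues are constant on columns, and follow the repeating pattern $0,1,\dots,\ell,\dots,1,0$ of length $p$. A node is *addable* or *removable* if adding or removing it gives a strict partition. Two strict partitions lie in the same superblock exactly when they have the same multiset of residues.

Restriction and induction decompose into exact functors $E_i$ and $F_i$, for $0\leq i\leq\ell$. These are biadjoint and commute with reduction. The constituents of $E_iS^\lambda$, respectively $F_iS^\lambda$, are obtained by removing, respectively adding, one $i$-node in all possible ways. For an irreducible supermodule $D$, set
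$$\varepsilon_i(D)=\max\{r:E_i^rD\neq0\},\qquad \varphi_i(D)=\max\{r:F_i^rD\neq0\}.$$

**Theorem 2.1** ([Kle05, Chapter 22])**.** *Let $D$ be an irreducible $\mathbb F\mathcal T_n$-supermodule.*

1. *The difference $\varphi_i(D)-\varepsilon_i(D)$ depends only on the superblock of $D$.*
2. *If $\varphi_i(D)>0$, then $F_iD$ has a composition factor $\tilde f_iD$ with $\varphi_i(\tilde f_iD)=\varphi_i(D)-1$, and all factors not isomorphic to it have smaller $\varphi_i$. The analogous statement holds for $E_i$, $\varepsilon_i$ and a factor $\tilde e_iD$.*
3. *The partial maps $\tilde e_i$ and $\tilde f_i$ are mutually inverse.*

The *regularisation* $\lambda^R$ is the restricted $p$-strict partition obtained by moving the nodes of $\lambda$ as far left as possible in their ladders. We only need two facts about it. The ladders of nonzero residue are level sets of $(r,c)\mapsto c+pr$, and consecutive parts of $\lambda^R$ differ by at most $p$.

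**Theorem 2.2** ([BK06]; see also [FM22, Section 3])**.** *The set $\operatorname{supp}\lambda$ contains $D^{\lambda^R}$, and every $D^\mu$ in it satisfies $\mu\trianglelefteq\lambda^R$.*

Finally, $\mathcal O\mathcal T_n$ contains odd Jucys–Murphy elements $m_r\in\mathcal O\mathcal T_r$, for $1\leq r\leq n$, which satisfy
$$m_rm_s=-m_sm_r\ \ (r\neq s),\qquad t_rm_r+m_{r+1}t_r=1,\qquad t_rm_s=-m_st_r\ \ (s\neq r,r+1).\tag{2.1}$$
The elements $z_r=m_r^2$ commute. Their joint eigenvalues on $S^\lambda$ reduce to the tuples $(i_r(i_r+1)/2)_r$, where $(i_1,\dots,i_n)$ runs over the residue sequences of the ways of building $\lambda$ by successive addable nodes. Over $\mathbb F$, the functor $E_i$ takes the generalised $i(i+1)/2$-eigenspace of $z_n$.

## 3. Reduction theorems

Let $A$ be a finite-dimensional $\mathbb F$-superalgebra. Its radical $J$ is graded, and $A/J$ is a product of simple superalgebras, one for each irreducible supermodule $D$. Denote their identity elements by $1_D$.

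Define a simple graph $\Gamma(A)$ on the irreducible supermodules by joining $D\neq D'$ when $1_{D'}(J/J^2)1_D$ or $1_D(J/J^2)1_{D'}$ is nonzero. Equivalently, some nonsplit supermodule of length two has factors $D$ and $D'$. The factors of an indecomposable supermodule induce a connected subgraph, and the graph of a superblock is connected.

We write $\Gamma[\lambda]$ for the subgraph of $\Gamma(\mathbb F\mathcal T_n)$ induced on $\operatorname{supp}\lambda$.

**Lemma 3.1.**

1. *The graph $\Gamma(A\otimes A')$ is the Cartesian product of $\Gamma(A)$ and $\Gamma(A')$.*
2. *If $C$ is a graded $\mathcal O$-order in a simple $K$-superalgebra, then $\Gamma(\bar C)$ is connected. In particular, $\Gamma[\lambda]$ is connected.*

*Proof.* A tensor product of simple $\mathbb F$-superalgebras is simple. So the radical of $A\otimes A'$ modulo its square is
$$(J/J^2\otimes A'/J')\oplus(A/J\otimes J'/J'^2),$$
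which gives (1).

If $\Gamma(\bar C)$ is disconnected, then $\bar C$ has a nontrivial even central idempotent. Lift it to an even idempotent $f\in C$. Nakayama's lemma gives $fC(1-f)=(1-f)Cf=0$, contradicting simplicity. For the last assertion, take $C$ to be the image of $\mathcal O\mathcal T_n$ in $\operatorname{End}_K(S^\lambda)$. ∎

### 3.1. Wild graphs

Call a graph *wild* if it has a connected bipartite subgraph, not necessarily induced, that is neither a Dynkin nor a Euclidean diagram. For a connected graph, being neither Dynkin nor Euclidean is equivalent to having spectral radius greater than $2$. The next result is a version of [Spe24, Corollary 3.2] for superblocks.

**Proposition 3.2.** *Let $B=B(\rho,w)$. If $\Gamma(B)$ is wild, then $B$ and $B_0$ are strictly wild as ordinary algebras.*

*Proof.* Choose a connected subgraph $\Delta$ with bipartition $X\sqcup Y$ and spectral radius $r>2$. By self-duality, both $1_{D'}(J/J^2)1_D$ and $1_D(J/J^2)1_{D'}$ are nonzero for each edge of $\Delta$.

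Each vertex of the Gabriel quiver of $B$ lies over a unique vertex $D$ of $\Gamma(B)$. The parity automorphism acts on the quiver, transitively on each fibre.

The same description applies to $B_0$. Indeed, $B$ contains an odd unit $t$, so the radical of $B_0$ is $J_0$ and $(J^2)_0=J_0^2$. Conjugation by $t$ permutes the simple factors of $1_D(B/J)_0$ transitively. Multiplication by $t$ shows that any nonzero space $1_{D'}(J/J^2)1_D$ has nonzero even part.

In either quiver, let $Q$ consist of the vertices over $\Delta$ and the arrows over edges of $\Delta$ that go from $X$ to $Y$. By transitivity, if $D$ and $D'$ are adjacent in $\Delta$, then every vertex over $D$ has a neighbour in $Q$ over $D'$.

Pull back a positive eigenvector of $\Delta$ to a vector $v$ on $Q$. The adjacency matrix $M$ of the underlying graph of $Q$ satisfies $Mv\geq rv$. Hence some component $Q'$ of $Q$ has spectral radius greater than $2$.

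Since $Q'$ has no path of length two, $\mathbb FQ'$ is a quotient of the basic algebra. The path algebra of a connected acyclic quiver that is neither Dynkin nor Euclidean is strictly wild [SS07, Chapter XVIII, Corollary 4.7]. Inflation is exact and fully faithful, so the result follows. ∎

A *weak square* in a graph consists of four distinct vertices $D_s$, for $s\in\mathbb Z/4$, and for each $s$ a path from $D_s$ to $D_{s+1}$ that avoids the other two of these vertices. The paths may otherwise intersect.

**Lemma 3.3.** *A connected graph $\Gamma$ is wild in each of the following cases.*

1. *Some subtree has at least four leaves and omits a vertex of $\Gamma$.*
2. *The graph $\Gamma$ has at least ten vertices, and some weak square omits a vertex of $\Gamma$.*

*Proof.* (1) The subtree contains a Euclidean diagram of type $\tilde D$. By connectedness, this diagram extends to a strictly larger subtree of $\Gamma$.

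(2) Let $H$ be the union of the four paths. Suppose first that $H$ contains a cycle of length at least four. Some vertex of $\Gamma$ outside the cycle is adjacent to it. If the length is even, we are done. If it is odd, the cycle and the extra edge contain a copy of $E_6$, which we extend to a spanning tree of $\Gamma$. This tree is wild, since Dynkin and Euclidean trees containing $E_6$ have at most nine vertices.

Otherwise, every biconnected component of $H$ is an edge or a triangle, and there are at least two such components. The cut vertices of $H$ then induce a nonempty connected graph, and every other vertex is adjacent to one of them. No $D_s$ is a cut vertex, by the definition of a weak square. So $H$ has a spanning tree with at least four leaves, and (1) applies. ∎

### 3.2. Adding nodes

The following lemma is a form of Scopes's argument [Sco91, Kes96] that applies to one partition rather than to a whole block.

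**Lemma 3.4.** *Suppose that $\lambda$ has no removable $i$-node. Let $\lambda^+$ be the largest strict partition obtainable from $\lambda$ by adding $i$-nodes. Then $\Gamma[\lambda]\cong\Gamma[\lambda^+]$.*

*Proof.* Put $k=|\lambda^+|-|\lambda|$. Then $F_i^kS^\lambda$ is a nonzero sum of copies of $S^{\lambda^+}$, and $F_i^{k+1}S^\lambda=0$. Every $L\in\operatorname{supp}\lambda$ has $\varepsilon_i(L)=0$. By Theorem 2.1 they all have the same $\varphi_i$, which must be $k$.

Hence $L\mapsto L^+=\tilde f_i^kL$ is a bijection $\operatorname{supp}\lambda\to\operatorname{supp}\lambda^+$. All factors of $F_i^kL$ are $L^+$, and all factors of $E_i^kL^+$ are $L$.

Let $X$ have length two, with distinct factors $L_1,L_2\in\operatorname{supp}\lambda$, and suppose that $L_1^+$ and $L_2^+$ are not adjacent. Then $F_i^kX=Y_1\oplus Y_2$, where all factors of $Y_s$ are $L_s^+$. The unit of adjunction
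$$X\longrightarrow E_i^kF_i^kX=E_i^kY_1\oplus E_i^kY_2$$
is injective, because $F_i^k$ is exact and kills neither factor of $X$. The two summands have no common composition factor, so $X$ splits.

Thus the bijection preserves adjacency. Interchanging $E_i$ and $F_i$ shows that its inverse does too. ∎

The use of regularisation in part (2) below follows an idea of Fayers and Lyle [FL09]; see [FM22] for related arguments in the spin setting.

**Lemma 3.5.** *Let $i\neq0$, and suppose that $\xi$ has no removable $i$-node. Let $\mathfrak a=(r,c)$ and $\mathfrak a'=(r',c')$ be addable $i$-nodes of $\xi$.*

1. *If $L\in\operatorname{supp}\xi$, then $\tilde f_iL$ belongs to both $\operatorname{supp}(\xi\cup\mathfrak a)$ and $\operatorname{supp}(\xi\cup\mathfrak a')$.*
2. *If $c+pr<c'+pr'$, then $\operatorname{supp}(\xi\cup\mathfrak a)\not\subseteq\operatorname{supp}(\xi\cup\mathfrak a')$, and $|\operatorname{supp}(\xi\cup\mathfrak a)|\geq2$.*

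*Proof.* (1) Put $k=|\xi^+|-|\xi|$. By the previous proof, $\tilde f_i^kL\in\operatorname{supp}\xi^+$. It therefore occurs in $F_i^{k-1}D$ for some $D\in\operatorname{supp}(\xi\cup\mathfrak a)$. Since $F_i^kD=0$, we obtain $\tilde f_i^{k-1}D=\tilde f_i^kL$, and so $D=\tilde f_iL$. The same argument applies to $\mathfrak a'$.

(2) Put $\alpha=\xi^R$. Each of $(\xi\cup\mathfrak a)^R$ and $(\xi\cup\mathfrak a')^R$ is obtained from $\alpha$ by adding one node, in the ladder of $\mathfrak a$ or $\mathfrak a'$ respectively. The quantity $\alpha_s+1+ps$ is weakly increasing in $s$, so the first of these nodes is in an earlier row. Thus $(\xi\cup\mathfrak a)^R$ strictly dominates $(\xi\cup\mathfrak a')^R$. Theorem 2.2 gives the non-inclusion, and (1) supplies a second factor. ∎

### 3.3. Constructing a weak square

**Proposition 3.6.** *Let $i\neq j$ be nonzero residues. Let $\lambda=\kappa\cup\mathfrak a\cup\mathfrak b$, where $\kappa$ is strict and $\mathfrak a,\mathfrak b$ are removable nodes of $\lambda$ of residues $i,j$. Assume the following.*

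- (a) *No other strict partition contained in $\lambda$ has the same multiset of residues as $\kappa$.*
- (b) *The partition $\kappa$ has no removable $i$-node or $j$-node.*
- (c) *The partition $\kappa\cup\mathfrak a$ has no removable $j$-node, and has an addable $j$-node $\mathfrak b'$ such that $\kappa\cup\mathfrak a\cup\mathfrak b'$ has no removable $i$-node.*
- (d) $|\operatorname{supp}\kappa|\geq2$.

*Then $\Gamma[\lambda]$ contains a weak square.*

*Proof.* Let $n=|\lambda|$, and let $\Lambda$ be the image of $\mathcal O\mathcal T_n$ in $\operatorname{End}_K(S^\lambda)$. The subalgebra $Z$ generated by the $z_r$ is a product of local rings indexed by residue sequences. Let $e\in Z$ be the idempotent belonging to the sequences that end in $(i,j)$ or $(j,i)$.

By (a), $e$ is the projection onto the $S^\kappa$-isotypic component of $S^\lambda$. It therefore commutes with the subalgebra $P\subseteq\Lambda$ generated by $\mathcal O\mathcal T_{n-2}$, $t_{n-1}$, $m_{n-1}$ and $m_n$.

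*Step 1: $e\Lambda e=Pe$.* We use the standard shuffle argument. Let $x$ range over the minimal length representatives of $\mathfrak S_n/(\mathfrak S_{n-2}\times\mathfrak S_2)$, and let $t_x$ be the product of generators along a reduced expression for $x$. Filter $\Lambda e$ by
$$N_h=\sum_{\operatorname{length}(x)\leq h}t_xPe .$$
If $x$ has length $h$ and $v\in Pe$, then (2.1) gives
$$z_rt_xv\equiv t_xz_{x^{-1}(r)}v\pmod{N_{h-1}}.$$
So each $N_h$ is a $Z$-module. The residue sequences of $N_h/N_{h-1}$ are obtained by applying representatives $x$ of length $h$ to residue sequences $(i_1,\dots,i_n)$ of $Pe$.

By (a) and (b), these last sequences satisfy $i_{n-2}\notin\{i,j\}$. Any $x\neq1$ moves position $n-2$ into one of the last two positions. Hence $e$ kills $N_h/N_{h-1}$ for all $h>0$, and $e\Lambda e=N_0=Pe$.

*Step 2: a tensor factorisation.* Let $\Lambda'$ be the image of $\mathcal O\mathcal T_{n-2}$ acting on $eS^\lambda$. It is isomorphic to the image acting on $S^\kappa$. Let $C$ be the unital $\mathcal O$-algebra generated by $t_{n-1},m_{n-1},m_n$ acting on $eS^\lambda$.

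These two algebras supercommute, so Step 1 gives a surjective homomorphism $\Lambda'\otimes C\to e\Lambda e$. The superalgebra $K\Lambda'$ is central simple in the graded sense, so every graded ideal of $K\Lambda'\otimes KC$ has the form $K\Lambda'\otimes I$. Since $KC$ acts faithfully, we conclude that
$$e\Lambda e\cong\Lambda'\otimes C .$$
Moreover $KC$ is a simple superalgebra, because $e(K\Lambda)e$ is one.

*Step 3: both factors have an edge.* By Lemma 3.1, the graphs $\Gamma(\bar\Lambda')$ and $\Gamma(\bar C)$ are connected. The first has at least two vertices by (d).

For the second, let $e'\in C$ be the idempotent that selects last residue $i$. It is nonzero because $\mathfrak a$ is removable from $\lambda$. Choose $L\in\operatorname{supp}(\kappa\cup\mathfrak a)$ with $E_iL\neq0$. By (c) and Lemma 3.5(1), the supermodule $D=\tilde f_jL$ belongs to both $\operatorname{supp}\lambda$ and $\operatorname{supp}(\kappa\cup\mathfrak a\cup\mathfrak b')$.

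Thus $E_iE_jD\neq0$ and $E_iD=0$, which give $eD\neq0$ and $e'D=0$. The nonzero idempotent $e'$ therefore kills some irreducible $\bar C$-supermodule. It cannot kill all of them, so there are at least two.

*Step 4.* By Lemma 3.1(1), the graph $\Gamma(e\bar\Lambda e)$ contains a $4$-cycle. Its vertices are $eD_s$, for $s\in\mathbb Z/4$, where the $D_s\in\operatorname{supp}\lambda$ are distinct. Let $X_s$ be a nonsplit supermodule of length two with factors $eD_s$ and $eD_{s+1}$, and put
$$Y_s=\bar\Lambda e\otimes_{e\bar\Lambda e}X_s .$$
This tensor functor is fully faithful, so $Y_s$ is indecomposable. Its factors therefore induce a connected subgraph of $\Gamma[\lambda]$. Since $eY_s\cong X_s$, that subgraph contains $D_s$ and $D_{s+1}$, but neither $D_{s+2}$ nor $D_{s+3}$. This provides the four paths. ∎

## 4. An abacus with moving runners

To apply Lemma 3.4 repeatedly, we let the runners of the usual bar abacus move along the real line. This is a concrete form of the alcove picture for Scopes equivalences; compare [Web23].

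Call $y=(y_1,\dots,y_\ell)\in\mathbb R_{>0}^\ell$ *generic* if none of the numbers $2y_a$ and $y_a\pm y_b$, for $a\neq b$, is an integer. *Runner $a$* is the set $y_a+\frac12+\mathbb Z$, and *runner $-a$* is its negative. Given $k=(k_1,\dots,k_\ell)\in\mathbb Z_{\geq0}^\ell$, place beads as follows.

- Runner $a$ has beads at all positions less than $y_a-\frac12$, and one more at $y_a-\frac12+k_a$.
- A position $x$ on runner $-a$ has a bead exactly when $-x$ does not.

Let $\iota$ be the increasing bijection from the union of $\mathbb Z$ and the $2\ell$ runners onto $\mathbb Z$ that fixes $0$. It satisfies $\iota(-x)=-\iota(x)$ and $\iota(x+1)=\iota(x)+p$. Define $\lambda(y;k)$ to be the strict partition whose parts are the numbers $\iota(x)$, for the beads at positions $x>0$.

The partition $\lambda(y;0)$ is a core, and increasing $k_a$ by one adds a $p$-bar. So $\lambda(y;k)$ has core $\lambda(y;0)$ and weight $\sum_ak_a$.

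Every core $\rho$ occurs. For $1\leq a\leq\ell$, take $y_a=m/p+\frac12$ if $m$ is the largest part of $\rho$ congruent to $\pm a$ modulo $p$, and take $y_a=\frac12-a/p$ if there is no such part. We may then renumber the coordinates as we wish.

Suppose that two runners correspond under $\iota$ to classes $c$ and $c+1$ modulo $p$, where $1\leq c\leq p-2$. Put $i=\min(c,p-1-c)$. Adding an $i$-node amounts to moving a bead from the left runner to the adjacent empty position on the right runner, together with the mirror image of this move.

**Lemma 4.1.** *Let $y$ and $y'$ be generic and differ only in coordinate $a$, where $k_a=0$. Suppose that the interval between $y_a$ and $y'_a$ contains no number $y_b+s$ with $s\in\mathbb Z$ and $0\leq s<k_b$. Then $\Gamma[\lambda(y;k)]\cong\Gamma[\lambda(y';k)]$.*

*Proof.* Move $y_a$ continuously. The partition can change only where genericity fails, and only one of the genericity conditions fails at a time. We check that at each such point the partitions on the two sides have the form $\mu$ and $\mu^+$ of Lemma 3.4, in some order.

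Suppose that $y_a$ crosses $h+\frac12$, with $h\in\mathbb Z_{\geq0}$. The parts congruent to $0$ or $\pm1$ change from $p-1,2p-1,\dots,hp-1$ to $1,p+1,\dots,hp+1$, or the reverse. This has the required form with $i=0$.

In the remaining cases two runners pass each other. It suffices to show that, when they coincide, one set of beads contains the other. Indeed, the partition with the fuller runner on the left then has no removable node of the corresponding residue, and exchanging the runners adds all the addable ones.

For runners $a$ and $-a$, both sets are initial segments. If runner $-a$ meets runner $b$, then $y_a+y_b$ is a positive integer. The last bead of runner $-a$ is then at $-y_a-\frac12<y_b-\frac12$, which gives containment. If runner $a$ meets runner $b$, containment holds provided $y_a-y_b<0$ or $y_a-y_b\geq k_b$, and this is our hypothesis. ∎

Call $y_a<y_b$ *twins* if no integer and no position on a runner lies strictly between $y_a-\frac12$ and $y_b-\frac12$. Fix twins and an integer $d\geq1$. Let $\lambda^\downarrow$ and $\lambda^\uparrow$ be the partitions with $(k_a,k_b)=(d,0)$ and $(k_a,k_b)=(0,d)$ respectively, the other entries of $k$ being the same for both.

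Let $g$ be the number of beads on runners other than $\pm a,\pm b$ in the open interval $\big(|y_a-\frac12|,\ y_a-\frac12+d\big)$. Using $y_b$ in place of $y_a$ gives the same number. Set
$$\gamma=\begin{cases}g+1-d&\text{if }y_a>\frac12,\\[2pt] g+\frac32-d&\text{if }y_a<\frac12.\end{cases}$$

**Lemma 4.2.** *If $\gamma>0$, then $\operatorname{supp}\lambda^\uparrow\not\subseteq\operatorname{supp}\lambda^\downarrow$ and $|\operatorname{supp}\lambda^\uparrow|\geq2$. If $\gamma<0$, then $|\operatorname{supp}\lambda^\downarrow|\geq2$.*

*Proof.* Obtain $\xi$ from $\lambda^\downarrow$ by moving the bead at $y_b-\frac12$ to $y_a-\frac12$, together with the mirror move. This removes a node of some nonzero residue $i$, and $\xi$ has no removable $i$-node. We have $\lambda^\downarrow=\xi\cup(r',c')$ and $\lambda^\uparrow=\xi\cup(r,c)$ for two addable $i$-nodes.

Row $r$ of $\xi$ corresponds to the bead at $y_a-\frac12+d$. Row $r'$ corresponds to the bead at $y_a-\frac12$ if $y_a>\frac12$, and to the bead at $\frac12-y_b$ otherwise. In both cases $r'-r=g+1$. In the first case $c-c'=dp$, and in the second $(d-1)p<c-c'<dp$.

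Thus $(c'+pr')-(c+pr)$ has the same sign as $\gamma$, and Lemma 3.5(2) applies. ∎

## 5. Blocks in characteristic at least 11

**Theorem 5.1.** *If $p\geq11$ and $w\geq2$, then $\Gamma(B(\rho,w))$ is wild.*

*Proof.* We have $\ell\geq5$, so the graph has at least ten vertices. Write $\rho=\lambda(y;0)$ with $y_1>y_2>\dots>y_\ell$. Set $k_4=1$ and
$$(k_1,k_2)=\begin{cases}(w-2,\,1)&\text{if }y_1-y_2>1,\\ (0,\,w-1)&\text{if }y_1-y_2<1,\end{cases}$$
and let all other entries of $k$ be zero. Then $\lambda(y;k)$ lies in $B(\rho,w)$. By Lemma 3.3(2), it suffices to show that $\Gamma[\lambda(y;k)]$ contains a weak square and has fewer vertices than the graph of its superblock.

The number of vertices of the latter graph depends only on $w$. By Lemma 4.1, we may therefore move $y_3$ down and $y_5$ up, and assume that
$$y_3=y_4+\epsilon,\qquad y_5=y_4-\epsilon$$
for a sufficiently small $\epsilon>0$. Let $\lambda=\lambda(y;k)$ for these new coordinates.

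Put $u=\iota(y_4-\frac12)$. Runners $5,4,3$ correspond to the classes of $u-1,u,u+1$ modulo $p$. Let $i$ be the residue associated with moves from runner $5$ to runner $4$, and let $j$ be the residue associated with moves from runner $4$ to runner $3$. These residues are distinct and nonzero.

We consider five partitions, which agree away from these three runners and their mirror images. On the three runners, each has beads at all positions with $\iota$-value at most $u+1-p$, and the following three further beads.

| Partition | Further beads | Removable $i$-nodes | Removable $j$-nodes |
|---|---|---|---|
| $\kappa$ | $u-1,\ u,\ u+p-1$ | none | none |
| $\kappa\cup\mathfrak a$ | $u-1,\ u,\ u+p$ | $\mathfrak a$ | none |
| $\kappa\cup\mathfrak b$ | $u-1,\ u+1,\ u+p-1$ | none | $\mathfrak b$ |
| $\lambda=\kappa\cup\mathfrak a\cup\mathfrak b$ | $u-1,\ u+1,\ u+p$ | $\mathfrak a$ | $\mathfrak b$ |
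| $\kappa\cup\mathfrak a\cup\mathfrak b'$ | $u-1,\ u,\ u+p+1$ | none | $\mathfrak b'$ |

Conditions (a), (b) and (c) of Proposition 3.6 can be read from the table.

The last two rows are $\lambda^\downarrow$ and $\lambda^\uparrow$ for the twins $y_4<y_3$, with $d=1$. For either choice of $(k_1,k_2)$, runner $1$ has a bead in $(y_4-\frac12,y_4+\frac12)$. Hence $\gamma>0$ if $y_4>\frac12$, and this inequality is automatic if $y_4<\frac12$. By Lemma 4.2, $\operatorname{supp}\lambda$ omits an irreducible supermodule of its superblock.

It remains to verify condition (d). We have $\kappa=\lambda(y';k')$, where
$$y'_5=y_5+1,\qquad y'_3=|y_3-1|,\qquad k'_4=0,$$
and all other entries are unchanged. The absolute value is allowed because changing the sign of a coordinate with $k_a=0$ only exchanges the names of runners $a$ and $-a$. Note that $k'_a=0$ and $y'_a<y_2+1$ for all $a\geq3$, and that $y'_4<y_2$.

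Using Lemma 4.1, move the largest coordinate of $y'$ below $y_2$ upwards until it is a twin of $y_2$. This turns $\kappa$ into a partition $\lambda^\uparrow$ with $d=k_2$, without changing the size of its support. Let $\gamma_1$ be the resulting value of $\gamma$. If $\gamma_1>0$, then (d) follows from Lemma 4.2.

*The case $y_1-y_2>1$.* Here $d=1$, and runner $1$ has a bead in $(y_2-\frac12,y_2+\frac12)$. As above, this gives $\gamma_1>0$.

*The case $y_1-y_2<1$.* Suppose that $\gamma_1\leq0$. Now $k'_2$ is the only nonzero entry of $k'$, and every coordinate of $y'$ is less than $y_2+1$. Starting again from $y'$, we may therefore move the smallest coordinate above $y_2$ downwards until it is a twin of $y_2$. This turns $\kappa$ into a partition $\lambda^\downarrow$ with the same $d$. Let $\gamma_2$ be the resulting value of $\gamma$.

In both configurations, $g$ counts the coordinates other than the twins that exceed $\max(y_2,1-y_2)$, since each such runner contributes only its last bead. If $y_2>\frac12$, it follows that $\gamma_2=\gamma_1-1<0$. If $y_2<\frac12$, then $\gamma_2\leq\gamma_1$, and $\gamma_1<0$ because it is not an integer. So $\gamma_2<0$ in either case, and Lemma 4.2 gives (d).

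Proposition 3.6 now provides the weak square. ∎

## 6. Blocks of weight at least 29

In this section $p$ is any odd prime. We shall construct a tree with four leaves. The first lemma supplies its branches, and the second keeps the leaves apart.

For a strict partition $\nu$, let $\mathcal N(\nu)$ be the set of strict partitions from which $\nu$ can be obtained by removing a $p$-bar. Each of them contains $\nu$. Put
$$U(\nu)=\bigcup_{\mu\in\mathcal N(\nu)}\operatorname{supp}\mu .$$

**Lemma 6.1.** *If no part of $\nu$ is divisible by $p$, then $U(\nu)$ induces a connected graph.*

*Proof.* Let $\chi_\mu$ be the Brauer character of a reduction of $S^\mu$. Morris's rule [Mac95, III.8, Example 11] states that the product of the $p$th power sum with the Schur $P$-function $P_\nu$ is a linear combination of the $P_\mu$, for $\mu\in\mathcal N(\nu)$, with all coefficients nonzero. This product is orthogonal to every power sum indexed by an odd-part partition with no part divisible by $p$. Schur's character formula therefore gives a relation
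$$\sum_{\mu\in\mathcal N(\nu)}c_\mu\chi_\mu=0,\qquad\text{with all }c_\mu\neq0 .$$

Each $\operatorname{supp}\mu$ is connected, by Lemma 3.1. So the relation splits into one relation for each connected component of $U(\nu)$.

The $\chi_\mu$ for which $\mu$ has no part divisible by $p$ are linearly independent, by the basic set theorem of Brunat and Gramain [BG16]. Every one of our relations must therefore involve a partition with a part divisible by $p$. The only such member of $\mathcal N(\nu)$ is obtained by adjoining a part $p$ to $\nu$. Hence there is only one component. ∎

**Lemma 6.2.** *Let $\lambda=(\lambda_1,\lambda_2,\lambda_3,\sigma_1,\sigma_2,\dots)$, where $\sigma$ is a core. Suppose that no part of $\lambda$ is divisible by $p$, and that $\lambda_1-\lambda_2$, $\lambda_2-\lambda_3$ and $\lambda_3-\sigma_1$ are all at least $p$. Then there is $D\in\operatorname{supp}\lambda$ such that*
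$$D\in\operatorname{supp}\mu\quad\Longrightarrow\quad\mu_1\leq\lambda_1\ \text{ and }\ \mu_1+\mu_2\leq\lambda_1+\lambda_2 .$$

*Proof.* Put $v=\sigma_1+p$ if $\sigma\neq\varnothing$, and $v=1$ otherwise. The partition $(v+2p,v+p,v,\sigma)$ is a core, so it labels a projective supermodule. We grow this core into $\lambda$ in three stages.

1. Lengthen the first three rows together until the third has length $\lambda_3$.
2. Lengthen the first two rows together until the second has length $\lambda_2$.
3. Lengthen the first row until it has length $\lambda_1$.

In a single step, each moving row advances to the next integer not divisible by $p$. All nodes added in that step have the same residue $i$. Each moving row gains two nodes if $i=0$, and one node otherwise. This is the most that any row of any strict partition can gain from $i$-nodes alone.

For each step, apply the corresponding power of $F_i$ to our projective supermodule. Suppose that we have reached the partition $\tau$. We claim that the lift of the projective to characteristic $0$ contains $S^\tau$, and that all its constituents $S^\mu$ satisfy $\mu_1\leq\tau_1$ and $\mu_1+\mu_2\leq\tau_1+\tau_2$.

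The first assertion follows from the branching rule. The first inequality is preserved because row $1$ of $\tau$ always gains the maximum possible number of nodes. The second is preserved in stages 1 and 2 because rows $1$ and $2$ both do so. It is preserved in stage 3 because all the new nodes of $\tau$ then lie in row $1$.

At the end, choose an indecomposable summand whose lift contains $S^\lambda$, and let $D$ be its head. Brauer reciprocity completes the proof. ∎

**Theorem 6.3.** *If $w\geq29$, then $\Gamma(B(\rho,w))$ is wild.*

*Proof.* First choose a strict partition $(q_1,q_2,q_3,\sigma)$ with core $\rho$ and weight $w_0\leq5$, such that $q_3>0$, no part is divisible by $p$, and $\sigma$ is a core. This can be done as follows.

- If $\rho$ has at least three parts, take $\rho$.
- If $\rho$ has one or two parts, then $\rho_1<2p$, and we take $(3p-1,2p+1,\rho)$.
- If $\rho=\varnothing$, take $(2p-1,p+1,p-1,1)$.

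For $a\geq b\geq c\geq0$, write
$$[a,b,c]=(q_1+ap,\ q_2+bp,\ q_3+cp,\ \sigma).$$
Put $N=w-w_0\geq24$. Then $[a,b,c]$ lies in $B(\rho,w)$ when $a+b+c=N$, and it satisfies the hypotheses of Lemma 6.2 when $a>b>c\geq1$. Apply that lemma to the four partitions
$$\lambda^{(s)}=[N-12+s,\ 11-2s,\ 1+s],\qquad s=0,1,2,3,$$
to obtain vertices $D_0,\dots,D_3$. Apply it also to $[N-13,7,6]$ to obtain a vertex $D_*$.

For each $s$, form a sequence of triples $(a,b,c)$ with sum $N-1$. Start at $(N-12+s,\,11-2s,\,s)$. Transfer one unit at a time from $c$ to $a$ until $c=0$, and then from $b$ to $a$ until $b=0$. Let $Z_s$ be the union of the sets $U([a,b,c])$ along this sequence.

For two consecutive triples, their componentwise maximum labels a common member of the two sets $\mathcal N$. So $Z_s$ is connected, by Lemma 6.1. The first triple shows that $D_s\in Z_s$, and the last shows that $\operatorname{supp}[N,0,0]\subseteq Z_s$.

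Every triple in the $s$th sequence satisfies
$$a\geq N-12+s,\qquad c\leq s.\tag{6.1}$$
Suppose that $D_r\in U([a,b,c])$ for such a triple. All members of $\mathcal N([a,b,c])$ contain $[a,b,c]$, so the choice of $D_r$ gives
$$a\leq N-12+r,\qquad a+b\leq N-1-r .$$
The second inequality says that $c\geq r$. Comparison with (6.1) yields $r=s$. Likewise $D_*\notin Z_s$, since membership would force $a\leq N-13$.

Choose a vertex $L\in\operatorname{supp}[N,0,0]$. It lies in every $Z_s$, so it is none of the $D_s$. Take a path in $Z_s$ from $L$ to $D_s$ for each $s$. After the four endpoints $D_s$ are deleted, the union of these paths is connected. Choose a spanning tree of this union and reattach the $D_s$ as leaves. The resulting tree omits $D_*$, so Lemma 3.3(1) applies. ∎

*Proof of Theorem 1.1.* Combine Theorems 5.1 and 6.3 with Proposition 3.2. ∎

## 7. Weight 2 RoCK blocks in characteristic 3

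*Proof of Theorem 1.2.* Let $p=3$, and let $A$ be the wreath superproduct of $\mathbb F[u]/(u^3)$, with $u$ odd, by $\mathfrak S_2$. As an algebra, $A$ has generators $u_1,u_2,s$ and relations
$$u_1^3=u_2^3=0,\qquad u_1u_2=-u_2u_1,\qquad s^2=1,\qquad su_1=u_2s .$$
Let $B(\rho,2)$ be a RoCK superblock. Kleshchev and Livesey proved that $A$ is Morita equivalent to $B(\rho,2)$ if this superblock has even parity, and to $B(\rho,2)_0$ if it has odd parity. Both parities occur. See [KL22, Proposition 5.4.10], restated in [Kle24, Section 1.1]. These blocks have weight $2$, so they are wild. We show that $A$ has finitely many bricks.

Put $x=u_1+u_2$ and $y=u_1-u_2$. The element $x^2=y^2=u_1^2+u_2^2$ is central and nilpotent, so it acts as zero on any brick $M$; compare [EJR18]. The relations $(x\pm y)^3=0$ then show that
$$x^2=y^2=xyx=yxy=0\quad\text{on }M.\tag{7.1}$$
Write $M=M_+\oplus M_-$ for the eigenspace decomposition of $s$. The element $x$ preserves the two eigenspaces, and $y$ interchanges them. There are two simple modules $S_\pm$, both one-dimensional.

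Assume that $M$ is not simple. Its head and socle then have no common factor. Using the automorphism $s\mapsto-s$, we may assume that the head is a sum of copies of $S_+$ and the socle is a sum of copies of $S_-$. Thus $M_+$ generates $M$, and (7.1) gives
$$M_-=yM_++xyM_+,\qquad yM_-=0 .$$

Let $Y$ be the two-dimensional module with basis $v_\pm$, where $sv_\pm=\pm v_\pm$, $yv_+=v_-$, $yv_-=0$ and $xY=0$. If $yxm\neq0$ for some $m\in M_+$, then $xm$ and $yxm$ span a submodule isomorphic to $Y$.

If $xyM_+\neq0$, choose a linear form $\phi$ on $M_-$ that is nonzero on this subspace. By (7.1), the map
$$m_++m_-\longmapsto\phi(xym_+)\,v_++\phi(xm_-)\,v_-$$
is then a surjective homomorphism $M\to Y$.

If both conditions held, the nonzero composite $M\to Y\to M$ would be an isomorphism. This is impossible, since $xY=0$ and $xM\neq0$. Hence $xyM_+=0$ or $yxM_+=0$. In the first case $xM_-=0$. In the second case $xM_+$ lies in the socle, and so $xM_+=0$.

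Thus $M$ is a representation of a quiver with two vertices, one arrow between them and one loop, subject to the relation that the loop has square zero. There are two such bound quivers. Each defines a string algebra with finitely many strings, which has finite representation type [BR87]. There are therefore finitely many possibilities for $M$. ∎

*Proof of Corollary 1.3.* Spin blocks of weight at most $1$ have finite representation type, while strictly wild algebras have infinitely many bricks. Theorem 1.1 thus gives the first assertion of (1). The other blocks of $\mathbb F\tilde{\mathfrak S}_n$ are blocks of $\mathbb F\mathfrak S_n$. For $p\geq5$, each of these has finite representation type or is strictly wild, by the main theorem of [Spe24]. This proves (1).

By Theorem 1.1, a wild spin block that is not strictly wild has $p\leq7$ and $w\leq28$. For each fixed $p$ and $w$, there are finitely many Morita equivalence classes of spin blocks [Kes96]. This gives the finiteness in (2), and Theorem 1.2 shows that the set is nonempty. ∎
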